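\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Subgraph swapping and the size of cospectral families\\ for the normalized Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the replacement of one subgraph by another to preserve the spectrum of the normalized Laplacian, for any prescribed pattern of attachment. It contains the bipartite swapping theorem of Butler and Grout, with one hypothesis removed.

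We produce families of $2^{(1-o(1))n^2/\log_2n}$ non-isomorphic, mutually cospectral graphs on $n$ vertices. For bipartite swaps that are valid however the rest of the graph is attached, we prove a matching upper bound of $2^{O(n^2/\log n)}$. The same proof shows that there are at most $2^{O(n^2/\log n)}$ Hadamard matrices of order $n$.
\end{abstract}

\noindent{\bf Keywords:}~~normalized Laplacian; cospectral; subgraph swapping; Gram matrix; stable lattice

\section{Introduction}

The eigenvalues of a matrix attached to a graph record part of the structure of the graph, and families of cospectral graphs measure how much is lost. Let $A$ be the adjacency matrix and $D$ the diagonal degree matrix. We will consider the following matrices.
\begin{itemize}
\item The normalized Laplacian $\mathcal L=I-D^{-1/2}AD^{-1/2}$. Our graphs have no isolated vertices, and ``cospectral'' refers to $\mathcal L$ unless we say otherwise.
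\item The matrices $A+tD$. Up to sign these include the adjacency matrix, the Laplacian and the signless Laplacian.
\end{itemize}

Butler and Grout \cite{BG} showed that a bipartite subgraph with parts $B$ and $C$ can be replaced by a cospectral mate without changing the spectrum of the whole graph. They require that the vertices of $B$ have equal degrees, and that each outside vertex be adjacent to all or none of $B$ and to none of $C$. When $B$ is made into a clique they add a hypothesis on an eigenspace. Further constructions for $\mathcal L$ were found by Butler \cite{Butler}, Butler and Heysse \cite{BH}, and Kannan and Pragada \cite{KP}. For metric graphs, Kurasov and Muller \cite{KM} and Pistol \cite{Pistol} exchange subgraphs that have the same boundary response, or $M$-function.

As their main application, Butler and Grout obtained $101^{\lfloor n/26\rfloor}$ mutually cospectral graphs for $\mathcal L$, and $2^{\lfloor n/13\rfloor}$ for $A+tD$, on at most $n$ vertices. Exponential families also appear in \cite{BH,Seress}. For special values of $n$, strongly regular graphs give families of size $2^{\Omega(n\log n)}$ (see \cite{Cameron}). The largest families we can extract from the literature have size $2^{\Theta(n^{4/3})}$. They come from reading as bipartite graphs the partial Hadamard matrices counted by Davis \cite{Davis}, who extended work of de Launey and Levin \cite{DL}.

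We will characterize the swaps that preserve the spectrum, and then count them. Throughout, $\log$ means $\log_2$. We obtain families of size
\[
2^{(1-o(1))\,n^2/\log n}
\]
for every large $n$, and show that the exponent is optimal up to a constant factor for bipartite swaps with unrestricted attachment. We do not prove this upper bound for arbitrary cospectral families. The upper bound comes from a general estimate for $0/1$ matrices with prescribed inner products between rows. That estimate also lowers the bound on the number of Hadamard matrices from $2^{(1-c)n^2/2}$, due to Ferber, Jain and Zhao \cite{FJZ}, to $2^{O(n^2/\log n)}$. They had raised the problem of proving $2^{o(n^2)}$.

Section~\ref{sec:swap} contains the criterion for swapping. Section~\ref{sec:large} constructs the large families, and Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:remarks} describes what remains open.

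\section{Swapping arbitrary subgraphs}\label{sec:swap}

Fix disjoint vertex sets $B$ and $C$ and a partition of $B$ into nonempty cells $B_1,\ldots,B_r$. A \emph{patch} is any graph $P$ on $B\cup C$ without isolated vertices. A \emph{host} is a graph $H$ on $U\cup B$, where $U$ is a possibly empty set of new non-isolated vertices, such that $H[B]$ has no edges and each vertex of $U$ is adjacent to all or none of each cell. Edges inside $B$ are regarded as part of the patch.

Two patches $P_1,P_2$ are \emph{interchangeable} if $H\cup P_1$ and $H\cup P_2$ are cospectral for every host $H$. The setting of \cite{BG} has a single cell. At the other extreme the cells are single vertices and the attachment is unrestricted. In that case we say that the patches are \emph{freely interchangeable}.

Let $S$ be the matrix with rows indexed by $B\cup C$ whose columns are the indicator vectors of the cells. For a scalar $x$, a vector $y\in\R^r$ and a symmetric $r\times r$ matrix $Z$, put $Y=\diag(Sy)$ and
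\[
F_P(x,y,Z)=\frac{\det(xD_P+Y-A_P-SZS^T)}{\det(xD_P+Y)}.
\]

\begin{theorem}\label{thm:swap}
Two patches $P_1$ and $P_2$ are interchangeable if and only if $F_{P_1}=F_{P_2}$ as rational functions.
\end{theorem}

The condition becomes explicit in the two extreme cases. Write
\[
A_P=\begin{pmatrix}A_B&N\\N^T&A_C\end{pmatrix},\qquad
D_P=\begin{pmatrix}D_B&0\\0&D_C\end{pmatrix},\qquad
K_P=ND_C^{-1}N^T,
\]
and let
\[
\psi_P(x)=\frac{\det(xD_C-A_C)}{\det(xD_C)},\qquad
M_P(x)=A_B+N(xD_C-A_C)^{-1}N^T.
\]

\begin{corollary}\label{cor:free}
Two patches are freely interchangeable if and only if they have the same $D_B$, $\psi_P$ and $M_P$. They must then have the same $A_B$ and $K_P$. If $C$ is independent in both patches, then having the same $A_B$ and $K_P$ is also sufficient.
\end{corollary}

\begin{corollary}\label{cor:BG}
Let $P_1,P_2$ be bipartite patches with parts $B$ and $C$ in which every vertex of $B$ has degree $k$. Let $P_i^+$ be $P_i$ with a complete graph added on $B$. For the partition with one cell, the following are equivalent:
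\begin{itemize}
\item[(a)] $P_1$ and $P_2$ are cospectral;
\item[(b)] $P_1$ and $P_2$ are interchangeable;
\item[(c)] $P_1^+$ and $P_2^+$ are interchangeable.
\end{itemize}
\end{corollary}

Theorem 1 of \cite{BG} states that (a) implies (b), and that (a) implies (c) under the eigenspace hypothesis. The sufficiency in Corollary~\ref{cor:free} is a discrete counterpart of the exchange principle in \cite{KM,Pistol}.

\begin{example}
Let $|B|=4$ and $|C|=6$. In $P_1$, give each pair of vertices of $B$ a common neighbor of degree $2$. In $P_2$, join two vertices of $C$ to all of $B$, and give each vertex of $B$ a pendant neighbor. Both patches have $K_P=I+\frac12J$, where $J$ is the all-ones matrix. So one can replace the other at any four vertices of any graph.
\end{example}

For a graph $G$ with normalized Laplacian eigenvalues $\lambda_i$, let
\[
\chi_G(x)=\frac{\det(xD-A)}{\det(xD)}=\prod_i\Big(1-\frac{1-\lambda_i}{x}\Big).
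\]
Two graphs of the same order are cospectral exactly when these functions agree.

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
Fix $x>1$ and a host $H$. Let $X$ be the principal submatrix of $xD_H-A_H$ on $U$. It is strictly diagonally dominant, and so positive definite. Let $R$ be the $U\times r$ matrix of zeros and ones recording which vertices of $U$ are joined to which cells. The host adds $a_i$ to the degree of each vertex of $B_i$, where $a=R^T\one$. Taking the Schur complement of $X$ gives
\begin{equation}\label{eq:schur}
\chi_{H\cup P}(x)=\frac{\det X}{\prod_{u\in U}xd(u)}\;F_P\big(x,\,xa,\,R^TX^{-1}R\big).
\end{equation}
The first factor is positive and does not depend on $P$. So the condition is sufficient.

Conversely, suppose the patches are interchangeable. By \eqref{eq:schur}, $F_{P_1}(x,\cdot)$ and $F_{P_2}(x,\cdot)$ agree at the point $(xa,R^TX^{-1}R)$ of every host. These points are closed under addition, since we can take the union of two hosts with disjoint sets $U$. Put $b_i=|B_i|$ and consider the following hosts.
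\begin{itemize}
\item One vertex joined to $B_i$. This gives $\big(xe_i,\ e_ie_i^T/(xb_i)\big)$.
\item The same vertex with a pendant neighbor. This gives $\big(xe_i,\ e_ie_i^T/(xb_i+x-x^{-1})\big)$.
\item One vertex joined to $B_i\cup B_j$, where $i<j$. With $e=e_i+e_j$, this gives $\big(xe,\ ee^T/(xb_i+xb_j)\big)$.
\end{itemize}
Since $x>1$, these points form a basis of the space of pairs $(y,Z)$. A polynomial that vanishes at all nonnegative integer combinations of a basis is zero. Clearing denominators, we find that $F_{P_1}(x,\cdot)=F_{P_2}(x,\cdot)$ for every $x>1$, and hence $F_{P_1}=F_{P_2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The cells are single vertices, so we may regard $Y$ and $Z$ as $B\times B$ matrices. Taking the Schur complement of the block on $C$ gives
\[
F_P=\psi_P(x)\,\frac{\det(xD_B+Y-M_P(x)-Z)}{\det(xD_B+Y)}.
\]
So equality of $D_B$, $\psi_P$ and $M_P$ suffices.

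Suppose that $F_{P_1}=F_{P_2}$. The coefficient of $Z_{11}\cdots Z_{rr}$ is $\pm\psi_P(x)/\prod_{b\in B}(xd(b)+y_b)$, which determines $D_B$ and $\psi_P$. Substituting $Z=xD_B+Y-M_{P_1}(x)-tI$ then gives $\det(tI+M_{P_1}(x)-M_{P_2}(x))=t^r$. The matrix $M_{P_1}(x)-M_{P_2}(x)$ is symmetric and real for $x>1$, so it is zero.

As $x\to\infty$ we have $M_P(x)=A_B+K_P/x+O(x^{-2})$, which proves the second statement. If $C$ is independent, then $\psi_P=1$ and $M_P=A_B+K_P/x$. Also $K_P\one=N\one$, so $D_B=\diag((A_B+K_P)\one)$. This proves the third statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BG}]
Let $P$ be $P_1$ or $P_2$, and let $b=|B|$. Since $K_P\one=k\one$, we can list the eigenvalues of $K_P$ as $\kappa_1=k,\kappa_2,\ldots,\kappa_b$, with $\one$ an eigenvector for $\kappa_1$. Take $\epsilon=0$ for $P$ and $\epsilon=1$ for $P^+$, and put $w=x(k+\epsilon(b-1))+y$. After we eliminate $C$, the function $F$ of the patch is
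\[
\frac{\det\big((w+\epsilon)I-K_P/x-(Z+\epsilon)J\big)}{w^b}
=\frac{w+\epsilon-k/x-(Z+\epsilon)b}{w^b}\prod_{i=2}^b\Big(w+\epsilon-\frac{\kappa_i}{x}\Big).
\]
By Theorem~\ref{thm:swap}, each of (b) and (c) says that $K_{P_1}$ and $K_{P_2}$ have the same eigenvalues. So does (a), because $\chi_P(x)=F_P(x,0,0)=\prod_{i=1}^b(1-\kappa_i/(kx^2))$.
\end{proof}

\section{Large families of mutually cospectral graphs}\label{sec:large}

The families in \cite{BG} come from many independent small swaps. We will use a single large swap, with $|B|$ of order $n/\log n$.

\begin{theorem}\label{thm:large}
For $n$ large, there is a family of at least
\[
2^{\,n^2/\log n\,-\,O(n^2/\log^2n)}
\]
non-isomorphic, connected, non-bipartite, non-regular graphs on $n$ vertices which are mutually cospectral for $\mathcal L$ and for $A+tD$, for every $t$. Their complements are also mutually cospectral for these matrices. For even $n$, the same holds with ``regular of degree $n/2$'' in place of ``non-regular''.
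\end{theorem}

Matrices with a common Gram matrix were already used to build cospectral graphs by Godsil and McKay \cite{GM}. To find many such matrices we use a pigeonhole count, like the one Erd\H os and R\'enyi \cite{ER} used for coin weighing.

Choose an integer $m=2n/\log n+O(1)$ such that $p=2\lfloor n/2\rfloor-2m$ is divisible by $4$. Let $|B|=2m$, and let $C=C_1\cup C_2$ with $|C_1|=|C_2|=p/2$. A vector in $\{0,1\}^C$ is \emph{balanced} if it has $p/4$ ones in each of $C_1$ and $C_2$.

\begin{lemma}\label{lem:pigeon}
There is a set of at least $2^{n^2/\log n-O(n^2/\log^2n)}$ matrices $N\in\{0,1\}^{B\times C}$, all with the same $NN^T$, whose rows are balanced and whose column sums are all $m$.
\end{lemma}

\begin{proof}
There are $\binom{p/2}{p/4}^2\ge2^p/n^2$ balanced vectors. Choose $v_1,\ldots,v_m$ from them uniformly and independently, and put $h=\binom m2$. For $i<j$, the inner product $\langle v_i,v_j\rangle$ is a sum of two independent hypergeometric variables. It has mean $p/4$ and variance at most $p/8\le n/4$. By the Cauchy--Schwarz and Markov inequalities, with probability at least $1/2$ we have
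\[
\sum_{i<j}\big|\langle v_i,v_j\rangle-p/4\big|\le h\sqrt n.
\]
The number of vectors in $\Z^h$ with $\ell_1$-norm at most $h\sqrt n$ is at most
\[
2^h\binom{h+\lfloor h\sqrt n\rfloor}{h}\le\big(2e(1+\sqrt n)\big)^h\le(11\sqrt n)^h.
\]
So at least $\frac12(2^p/n^2)^m(11\sqrt n)^{-h}$ sequences $(v_1,\ldots,v_m)$ have the same inner products. The logarithm of this number is
\[
mn-\tfrac14m^2\log n-O(m^2)=\frac{n^2}{\log n}-O\Big(\frac{n^2}{\log^2n}\Big).
\]
For each of these sequences, let $N$ have rows $v_1,\ldots,v_m,\one-v_1,\ldots,\one-v_m$. These rows are balanced, the column sums are $m$, and $NN^T$ is determined by the numbers $\langle v_i,v_j\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For each $N$ in Lemma~\ref{lem:pigeon}, join $B$ to $C$ according to $N$. Complete the graph in one of two ways.
\begin{itemize}
\item For the non-regular family, put a complete graph on $B$. If $n$ is odd, add one vertex joined to all of $B$.
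\item For the regular family, put a fixed $K_{m,m}$ on $B$ and join all of $C_1$ to all of $C_2$. Every degree is $m+p/2=n/2$.
\end{itemize}
In both cases the graph is connected and contains a triangle. In the first case the vertices of $B$ have larger degree than those of $C$.

Take two of the matrices, $N$ and $N'$, and append the rows $\one_{C_1}^T$ and $\one_{C_2}^T$ to each. The enlarged matrices have the same Gram matrix. Hence there is an orthogonal matrix $R$ with $N'=NR$ that fixes $\one_{C_1}$ and $\one_{C_2}$. Let $Q$ act as $R$ on $C$ and as the identity on the other vertices. In both constructions the degrees are constant on $C$, and the adjacency matrices satisfy
\[
Q^TAQ=A',\qquad Q^TDQ=D,\qquad Q^TJQ=J.
\]
This gives all of the claimed cospectralities. An isomorphism class contains at most $n!$ of our labelled graphs, and $\log n!$ is absorbed in the error term.
\end{proof}

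\section{Bounding the number of swaps}\label{sec:upper}

The bipartite patches given by Lemma~\ref{lem:pigeon} have $K_P=NN^T/m$. By Corollary~\ref{cor:free} they are freely interchangeable. We now show that no such family is substantially larger.

\begin{theorem}\label{thm:optimal}
Let $s(n)$ be the largest number of pairwise freely interchangeable patches on a common vertex set $B\cup C$ of size at most $n$, with $C$ independent. Then
\[
\log s(n)=\Theta\Big(\frac{n^2}{\log n}\Big).
\]
The same is true if we only require that $C$ span at most $n^2/\log^2n$ edges in each patch, or that all of the patches induce the same graph on $C$.
\end{theorem}

We deduce this from a statement about matrices. The weight matrix $W$ is needed because the degrees in $C$ may differ.

\begin{theorem}\label{thm:matrix}
Let $m\le n$, and let $W$ be a real symmetric positive definite $n\times n$ matrix. Let $\mathcal N$ be a set of $m\times n$ matrices with entries in $\{0,1\}$, and write $v_1,\ldots,v_m$ for the rows of a member. Suppose that, within $\mathcal N$, the numbers $v_i^TWv_j$ for $j<i$ are determined by $v_1,\ldots,v_{i-1}$, for each $i$. Then
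\[
|\mathcal N|\le2^{O(n^2/\log n)},
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The lower bound was noted above. By Corollary~\ref{cor:free}, all patches in a family have the same $A_B$ and the same $ND_C^{-1}N^T$. There are at most $n^n$ choices for $D_C$. For each one, pad $N$ with zero columns so that it has $n$ columns, and apply Theorem~\ref{thm:matrix} with $W=D_C^{-1}\oplus I$. This leaves $2^{O(n^2/\log n)}$ choices for $N$. Under any of the hypotheses there are at most $(n^2)^{n^2/\log^2n}=2^{2n^2/\log n}$ choices for $A_C$.
\end{proof}

To prove Theorem~\ref{thm:matrix} we expose the rows one at a time, and follow the lattice of integer vectors that are $W$-orthogonal to the rows seen so far. Each new row either makes this lattice much thinner, which can happen only rarely, or belongs to a short list.

We first recall some facts about lattices (see \cite{Grayson,RS}). For a lattice $\Lambda$, the determinant, the dual $\Lambda^*$ and the covering radius $\mu(\Lambda)$ are all taken within $\spn\Lambda$. The zero lattice has determinant $1$. A sublattice $\Gamma\subseteq\Lambda$ is \emph{primitive} if $\Gamma=\Lambda\cap\spn\Gamma$. In that case $\Lambda/\Gamma$ denotes the orthogonal projection of $\Lambda$ onto $\Gamma^\perp$. For primitive sublattices $\Gamma$ and $\Gamma'$ the following hold.
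\begin{itemize}
\item[(a)] $\det\Lambda=\det\Gamma\cdot\det(\Lambda/\Gamma)$ and $\mu(\Lambda)^2\le\mu(\Gamma)^2+\mu(\Lambda/\Gamma)^2$.
\item[(b)] $\Lambda^*\cap\Gamma^\perp=(\Lambda/\Gamma)^*$, and the quotient of $\Lambda^*$ by this sublattice is $\Gamma^*$. Every primitive sublattice of $\Lambda^*$ has this form, and $\det(\Lambda^*\cap\Gamma^\perp)=\det\Gamma/\det\Lambda$.
\item[(c)] $\rk(\Gamma\cap\Gamma')+\rk(\Gamma+\Gamma')=\rk\Gamma+\rk\Gamma'$, and $\det(\Gamma\cap\Gamma')\det(\Gamma+\Gamma')\le\det\Gamma\det\Gamma'$.
\end{itemize}
We call a lattice \emph{sparse} if all of its sublattices have determinant at least $1$. A sparse lattice of determinant $1$ is called \emph{stable}. By (b), the dual of a stable lattice is stable. We need one deep result.

\begin{theorem}[Regev and Stephens-Davidowitz \cite{RS}; Klartag and Lehec \cite{KL}]\label{thm:cover}
There is an absolute constant $c>0$ such that every stable lattice of rank $d$ has covering radius at most $c\sqrt d$.
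\end{theorem}

Section 6 of \cite{RS} proves this assuming Bourgain's slicing conjecture, which says that the isotropic constants of convex bodies are bounded independently of the dimension. The slicing conjecture is proved in \cite{KL}.

\begin{lemma}\label{lem:dual}
If $\Lambda$ is sparse of rank $d$, then $\mu(\Lambda^*)\le c\sqrt d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Choose a nonzero sublattice $\Gamma$ minimizing $\lambda=(\det\Gamma)^{1/\rk\Gamma}$. It is primitive, and $\lambda\ge1$. The lattice $\lambda^{-1}\Gamma$ is stable, so its dual is too, and $\mu(\Gamma^*)^2\le c^2\rk\Gamma$. By (a) and the minimality of $\lambda$, every sublattice of $\Lambda/\Gamma$ of rank $q$ has determinant at least $\lambda^q$. So $\Lambda/\Gamma$ is sparse. By (a), (b) and induction,
\[
\mu(\Lambda^*)^2\le\mu\big((\Lambda/\Gamma)^*\big)^2+\mu(\Gamma^*)^2\le c^2d.\qedhere
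\]
\end{proof}

The next lemma is a reverse Minkowski inequality. What matters for us is that it has no logarithmic loss when the radius is comparable to $\sqrt n$. The proof adapts the polynomial method for sets with few distances, which Regev and Stephens-Davidowitz \cite{RS2} applied to integral lattices.

\begin{lemma}\label{lem:ball}
There is an absolute constant $c_1$ such that, if $\Lambda$ is sparse of rank at most $n$, then every closed ball of radius $R$ contains at most $\exp(c_1n^{3/4}R^{1/2})$ points of $\Lambda$.
\end{lemma}

\begin{proof}
Let $f(R)$ be the largest number of lattice points in such a ball. Nonzero lattice vectors have length at least $1$, so $f(R)=1$ for $R<1/2$.

Take a ball of radius $R$ containing $f(R)$ lattice points. We may assume that its center $a$ lies in $\spn\Lambda$. Choose a maximal set $x_1,\ldots,x_t$ of lattice points in the ball with pairwise distances greater than $R/2$. Then $f(R)\le t\,f(R/2)$. Order the points so that $|x_i-a|$ is non-increasing. For $i<j$ we have
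\[
\frac{R^2}8\le\frac12|x_i-x_j|^2\le\langle x_i-a,\,x_i-x_j\rangle\le2R^2.
\]
Put $\theta=32c\sqrt n/R$. By Lemma~\ref{lem:dual} there are $u_i\in\Lambda^*$ with $|u_i-\theta(x_i-a)|\le c\sqrt n$. For $i<j$, the integer $\langle u_i,x_i-x_j\rangle$ therefore lies between $2cR\sqrt n$ and $66cR\sqrt n$.

Let $\ell=\lfloor66cR\sqrt n\rfloor$ and define polynomials on $\spn\Lambda$ by
\[
g_i(x)=\prod_{s=1}^{\ell}\big(\langle u_i,x_i-x\rangle-s\big).
\]
Then $g_i(x_i)\ne0$, while $g_i(x_j)=0$ for $j>i$. So the $g_i$ are linearly independent. They have degree at most $\ell$ in at most $n$ variables, and hence
\[
t\le\binom{n+\ell}{\ell}=\sum_k\binom nk\binom\ell k\le\sum_k\frac{(n\ell)^k}{k!^2}\le e^{2\sqrt{n\ell}}.
\]
Thus $f(R)\le\exp\big(2\sqrt{66c}\,n^{3/4}R^{1/2}\big)f(R/2)$. Iterating gives the result with $c_1=8\sqrt{66c}$.
\end{proof}

We measure the thickness of a lattice $\Lambda\subseteq\Z^n$ by its densest sublattice, as in the canonical filtration \cite{Grayson}. For $T\ge1$ put
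\[
\phi_T(\Gamma)=\frac{T^{\rk\Gamma}}{\det\Gamma},\qquad
\Phi_T(\Lambda)=\max_{\Gamma\subseteq\Lambda}\phi_T(\Gamma).
\]
The square of $\det\Gamma$ is a positive integer. So the maximum exists, and $1\le\Phi_T(\Lambda)\le T^n$. Every maximizer is primitive, and $\Phi_T$ does not increase when we pass to a sublattice. For a vector $v$, let $\Lambda_v=\{z\in\Lambda:z^TWv=0\}$. We say that $v$ \emph{$T$-cuts} $\Lambda$ if
\[
\Phi_{2T}(\Lambda_v)\le n^{-1/4}\,\Phi_{2T}(\Lambda).
\]

\begin{lemma}\label{lem:cut}
Let $\Lambda\subseteq\Z^n$ and $T\ge1$. In any coset of $\Lambda$, the number of $0/1$ vectors that do not $T$-cut $\Lambda$ is at most $\exp\big(O(nT^{-1/2}+n^{9/10})\big)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\Delta\subseteq\Lambda$ maximize $\phi_T$. Comparing $\Delta$ with the sublattices that contain it, and using (a), shows that $T^{-1}(\Lambda/\Delta)$ is sparse. Comparing $\Delta$ with its own primitive sublattices, and using (b), shows that $T\Delta^*$ is sparse.

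Any two $0/1$ vectors are at distance at most $\sqrt n$. Apply Lemma~\ref{lem:ball} to $T^{-1}(\Lambda/\Delta)$ with $R=\sqrt n/T$. It shows that the $0/1$ vectors in a coset of $\Lambda$ lie in at most
\begin{equation}\label{eq:cosets}
\exp(c_1nT^{-1/2})
\end{equation}
cosets of $\Delta$.

Now suppose that $v$ does not $T$-cut $\Lambda$. Let $\Gamma_0\subseteq\Lambda_v$ maximize $\phi_{2T}$. It is primitive in $\Lambda_v$, and hence in $\Lambda$. Put $\Gamma=\Gamma_0\cap\Delta$. Since $\phi_{2T}(\Gamma_0)>n^{-1/4}\Phi_{2T}(\Lambda)$, fact (c) gives
\[
\phi_{2T}(\Gamma)\ge\frac{\phi_{2T}(\Gamma_0)\,\phi_{2T}(\Delta)}{\phi_{2T}(\Gamma_0+\Delta)}\ge n^{-1/4}\phi_{2T}(\Delta).
\]
Let $\Omega=T\Delta^*\cap\Gamma^\perp$, which has rank $q=\rk\Delta-\rk\Gamma$. It is sparse, being a sublattice of $T\Delta^*$. By (b),
\[
1\le\det\Omega=\frac{T^q\det\Gamma}{\det\Delta}=2^{-q}\,\frac{\phi_{2T}(\Delta)}{\phi_{2T}(\Gamma)}\le2^{-q}n^{1/4}.
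\]
So $q\le\log n$. By (b) again, every sublattice of $\Omega^*$ has determinant at least $n^{-1/4}$, so $n^{1/4}\Omega^*$ is sparse. Lemma~\ref{lem:dual} now gives $\mu(\Omega)\le\rho$, where $\rho=cn^{1/4}\sqrt{\log n}$.

It follows that $\spn\Omega$ is spanned by vectors of $\Omega$ of length at most $3\rho$. Indeed, otherwise we could take a point of $\spn\Omega$ of length $2\rho$ orthogonal to all of those vectors. Its nearest lattice point would have length at most $3\rho$, and so would be at distance at least $2\rho$ from it, a contradiction.

By Lemma~\ref{lem:ball}, the lattice $T\Delta^*$ has at most $\exp(O(n^{7/8}\log^{1/4}n))$ vectors of length at most $3\rho$. At most $\log n$ of them are needed to span $\spn\Omega$. So, as $v$ varies, the number of possibilities for $\spn\Omega$ is at most
\begin{equation}\label{eq:spaces}
\exp\big(O(n^{7/8}\log^{5/4}n)\big).
\end{equation}

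Finally, let $\pi$ be the orthogonal projection onto $E=\spn\Delta$. The vector $Wv$ is orthogonal to $\Gamma$, so $\pi Wv\in E\cap\Gamma^\perp=\spn\Omega$. The map $\pi W$ is injective on $E$, because $z^T\pi Wz=z^TWz>0$ for nonzero $z\in E$. Therefore, once we fix the coset of $\Delta$ containing $v$ and the subspace $\spn\Omega$, the vector $v$ lies in a fixed affine subspace of dimension at most $q$. A point of such a subspace is determined by a suitable set of at most $q$ coordinates. So the subspace contains at most $2^q\le n$ vectors with entries in $\{0,1\}$. Multiplying this by \eqref{eq:cosets} and \eqref{eq:spaces} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We may assume that $n$ is large. For a matrix in $\mathcal N$, put $\Lambda_0=\Z^n$ and $\Lambda_i=(\Lambda_{i-1})_{v_i}$. By hypothesis, once $v_1,\ldots,v_{i-1}$ are given, all possibilities for $v_i$ lie in a single coset of $\Lambda_{i-1}$.

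Let $L=\lceil\log\log n\rceil$. Define the \emph{type} $\tau_i$ of row $i$ to be the largest $j\in\{1,\ldots,L\}$ such that $v_i$ does not $4^j$-cut $\Lambda_{i-1}$. If there is no such $j$, put $\tau_i=0$. For $j\le L$ we have $n^{9/10}=O(n2^{-j})$. So Lemma~\ref{lem:cut} gives an absolute constant $c_2\ge1$ such that, given the earlier rows, there are at most
\begin{equation}\label{eq:choices}
2^{c_2n2^{-j}}
\end{equation}
choices for a row of type $j$. For $j=0$ this is the trivial bound.

A row of type $j<L$ does $T$-cut for $T=4^{j+1}$. The sequence $\Phi_{2T}(\Lambda_i)$ is non-increasing, starts at no more than $2^{(2j+3)n}$, and is always at least $1$. Each row of type $j$ divides it by at least $n^{1/4}$. So there are at most $4(2j+3)n/\log n$ rows of type $j$. There are at most $n$ rows of type $L$. Hence every matrix in $\mathcal N$ satisfies
\[
\sum_{i=1}^m2^{-\tau_i}\le\frac{4n}{\log n}\sum_{j\ge0}\frac{2j+3}{2^j}+\frac n{2^L}\le\frac{41n}{\log n}.
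\]
By \eqref{eq:choices}, each sequence of types belongs to at most $2^{41c_2n^2/\log n}$ matrices in $\mathcal N$. There are at most $(L+1)^n$ sequences of types, and the theorem follows.
\end{proof}

Theorem~\ref{thm:matrix} also bounds some entire cospectral classes, with no reference to swapping.

\begin{corollary}\label{cor:hadamard}
Each of the following sets has at most $2^{O(n^2/\log n)}$ elements:
\begin{itemize}
\item[(a)] the Hadamard matrices of order $n$;
\item[(b)] the strongly regular graphs on $n$ vertices;
\item[(c)] the graphs cospectral with a given connected graph on $n$ vertices whose normalized Laplacian has three distinct eigenvalues.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), replace each $-1$ by $0$ and fix the row sums, which can be done in at most $(n+1)^n$ ways. This fixes all inner products of rows, so Theorem~\ref{thm:matrix} applies with $W=I$.

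For (b), fix the parameters, in at most $n^3$ ways. For $j<i$, the inner product of rows $i$ and $j$ of $A$ is then determined by $A_{ji}$, which is an entry of the earlier row. Again take $W=I$.

For (c), let the eigenvalues be $0,\alpha,\beta$, and fix the degrees $d_1,\ldots,d_n$, in at most $n^n$ ways. Since $0$ is a simple eigenvalue,
\[
(\mathcal L-\alpha I)(\mathcal L-\beta I)=\alpha\beta\,\frac{D^{1/2}JD^{1/2}}{\sum_kd_k}.
\]
For $j<i$ this gives $(AD^{-1}A)_{ij}=(2-\alpha-\beta)A_{ji}+\alpha\beta d_id_j/\sum_kd_k$. So Theorem~\ref{thm:matrix} applies with $W=D^{-1}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:optimal} determines the order of $\log s(n)$ but not the constant. The choice $m\approx2n/\log n$ in Lemma~\ref{lem:pigeon} maximizes $mn-\frac14m^2\log n$, and we expect that $\log s(n)\sim n^2/\log n$. Lemma~\ref{lem:pigeon} also shows that Theorem~\ref{thm:matrix} is best possible up to the constant. A proof of the bound $2^{O(n\log n)}$ for Hadamard matrices, conjectured in \cite{FJZ}, would therefore have to use more than the fact that the Gram matrix is fixed.

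The main question left open is whether every cospectral family on $n$ vertices has size $2^{O(n^2/\log n)}$. By Theorem~\ref{thm:large}, no smaller order is possible in the exponent. Our argument relies on the linear conditions that earlier rows impose on later ones, and in general we do not know how to obtain such conditions from the spectrum alone. For the same reason, our upper bound does not cover the one-cell swaps of Corollary~\ref{cor:BG}. Even a bound of $2^{o(n^2)}$ would show that graphs on $n$ vertices have $2^{(1/2-o(1))n^2}$ different spectra. For the adjacency matrix, the number of different spectra is the subject of a question of Koval and Kwan \cite{KK}.

\begin{thebibliography}{99}

\bibitem{Butler} S. Butler, Using twins and scaling to construct cospectral graphs for the normalized Laplacian, \emph{Electron. J. Linear Algebra} 28 (2015), 54--68.

\bibitem{BG} S. Butler and J. Grout, A construction of cospectral graphs for the normalized Laplacian, \emph{Electron. J. Combin.} 18 (2011), \#P231.

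\bibitem{BH} S. Butler and K. Heysse, A cospectral family of graphs for the normalized Laplacian found by toggling, arXiv:1507.01928.

\bibitem{Cameron} P. J. Cameron, Random strongly regular graphs?, \emph{Discrete Math.} 273 (2003), 103--114.

\bibitem{Davis} D. Davis, Counting partial Hadamard matrices in the cubic regime, arXiv:2603.30013.

\bibitem{DL} W. de Launey and D. A. Levin, A Fourier-analytic approach to counting partial Hadamard matrices, \emph{Cryptogr. Commun.} 2 (2010), 307--334.

\bibitem{ER} P. Erd\H os and A. R\'enyi, On two problems of information theory, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 229--243.

\bibitem{FJZ} A. Ferber, V. Jain and Y. Zhao, On the number of Hadamard matrices via anti-concentration, \emph{Combin. Probab. Comput.} 31 (2022); arXiv:1808.07222.

\bibitem{GM} C. D. Godsil and B. D. McKay, Constructing cospectral graphs, \emph{Aequationes Math.} 25 (1982), 257--268.

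\bibitem{Grayson} D. R. Grayson, Reduction theory using semistability, \emph{Comment. Math. Helv.} 59 (1984), 600--634.

\bibitem{KP} M. R. Kannan and S. Pragada, On the construction of cospectral graphs for the adjacency and normalized Laplacian matrices, arXiv:2002.00636.

\bibitem{KL} B. Klartag and J. Lehec, Affirmative resolution of Bourgain's slicing problem using Guan's bound, \emph{Geom. Funct. Anal.} 35 (2025); arXiv:2412.15044.

\bibitem{KK} I. Koval and M. Kwan, Exponentially many graphs are determined by their spectrum, \emph{Q. J. Math.} 75 (2024), 869--899.

\bibitem{KM} P. Kurasov and J. Muller, On isospectral metric graphs, arXiv:2112.04230.

\bibitem{Pistol} M.-E. Pistol, Generating isospectral but not isomorphic quantum graphs, arXiv:2104.12885.

\bibitem{RS} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, \emph{Ann. of Math.} 199 (2024), 1--49; arXiv:1611.05979.

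\bibitem{RS2} O. Regev and N. Stephens-Davidowitz, A simple proof of a reverse Minkowski theorem for integral lattices, preprint, 2023.

\bibitem{Seress} \'A. Seress, Large families of cospectral graphs, \emph{Des. Codes Cryptogr.} 21 (2000), 205--208.

\end{thebibliography}

\end{document}
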